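\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ts}{\theta^\star}
\newcommand{\thn}{\widehat\theta_n}
\newcommand{\Lap}{\operatorname{tr}\nabla^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Asymptotic properties of a projected score matching estimator\\ for Gibbs point processes with non-integrable interactions,\\ including Coulomb, Riesz and logarithmic gases}
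\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of a pair potential from one point pattern observed in a large window $W$, when the potential has an arbitrary power-law or logarithmic tail. If the tail is not integrable, the pseudo-likelihood is in general undefined. We construct a minimum contrast estimator that uses only those displacements of the points which preserve their multipole moments. It converges at the rate $|W|^{-1/2}$, and its studentized error is within $O(|W|^{-1/2})$ of the standard normal law in total variation. The parameterization may be nonlinear, and no stationarity, ergodicity, mixing or uniqueness is assumed. The results apply, at every temperature, to the Coulomb gas in any dimension $d\ge2$ and to its infinite-volume limits, to Riesz gases with any exponent $0<s<d$, to the $\mathrm{Sine}_\beta$ process and to the Lennard-Jones model. The temperature and the exponent of the interaction can be estimated jointly.
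\end{abstract}

\noindent\textbf{Keywords}: Gibbs point processes, long-range interaction, score matching, Coulomb gas, Riesz gas, $\mathrm{Sine}_\beta$ process, Stein's method.

\section{Introduction}

Gibbs point processes are the standard models for patterns of interacting points. In the pairwise case, a finite configuration has weight $e^{-H}$, where $H$ is the sum of a potential $g(x-y)$ over its pairs of points; see \citet{Der19}. The statistical theory of these models has been developed for potentials that are integrable at infinity. This leaves out some of the most studied examples, namely the Coulomb gas, the Riesz gases and the logarithmic gases of random matrix theory \citep{Lew22}. It also leaves out hyperuniform patterns, which short-range Gibbs models do not produce under general conditions \citep{DF24}.

Because the likelihood contains an intractable constant, a Gibbs model is usually fitted by pseudo-likelihood \citep{JM91}. This method rests on the local energy $\sum_y g(x-y)$, the cost of adding a point at $x$. When $g$ is not integrable the series does not converge absolutely, and a better summation rule does not always help. In the Ginibre and $\mathrm{Sine}_\beta$ processes, the number of points in a bounded set is determined by the points outside it \citep{GP17,DHLM21}. No point can be added at a finite cost, so there is no pseudo-likelihood to maximize.

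Let the potential behave like $|x|^{-s}$ at infinity in $\R^d$. The closest earlier results are the following.
\begin{itemize}
\item \citet{CD10} treat nonlinear parameterizations and local energies that are unbounded below. They prove that the maximum pseudo-likelihood estimator is consistent for the Lennard-Jones model. Their central limit theorem, like that of \citet{JK94}, needs a finite range.
\item \citet{CL17} obtain consistency of a truncated version for $s>d$, and asymptotic normality for $s>2d$. Integrability is also assumed by \citet{BD13} for variational estimators, and by \citet{DL17} for the consistency of maximum likelihood with pair potentials.
\item In order to fit hyperuniform data, \citet{CR26} introduce perturbed lattices with a short-range interaction. They prove consistency and a rate of convergence for Takacs--Fiksel estimators.
\end{itemize}

The goal of this paper is to remove the integrability assumption. The example to keep in mind is
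\begin{equation}\label{riesz}
g^{R}_{\beta,s}(x)=\beta\,\frac{|x|^{-s}-1}{s}\quad(s\ne0),\qquad g^R_{\beta,0}(x)=-\beta\log|x| ,
\end{equation}
where $s<d$, and where both $\beta$ and $s$ may be unknown. The Coulomb case is $s=d-2$. We give an estimator that is computed from the points in a window, and a confidence region whose diameter and coverage error are both of the order of the inverse square root of the volume. This holds at all temperatures, although it is not known whether these gases mix or have a unique infinite-volume limit. Apart from exactly solvable ensembles observed in full, we know of no earlier central limit theorem for an estimator of a non-integrable potential.

The method exploits smoothness instead of decay. On a small cell, the potential created by distant points may be very large, but it is close to a polynomial. A displacement of the points of the cell that preserves their first moments is insensitive to this polynomial. We apply score matching along such displacements only.

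Score matching goes back to \citet{AG93} and \citet{Hyv05}; versions for point processes are given by \citet{BD13} and \citet{Cao24}. Filtering out polynomials is the principle of the generalized increments of \citet{Mat73}. \citet{CJ98} showed that Stein's method with a random normalization can replace ergodicity, and we combine this idea with integration by parts as in \citet{NP12}. Lemma~\ref{lem-dens} adapts the isotropic averaging of \citet{Tho24}.

Section~\ref{sec-back} sets the notation and describes the models. Section~\ref{sec-res} defines the estimator and states the two general theorems. Section~\ref{sec-app} checks their assumptions for the examples. The theorems are proved in Section~\ref{sec-proofs}.

\section{Background and notation}\label{sec-back}

\subsection{General notation, configuration space}

We write $|x|$ for the Euclidean norm, $\la x\ra=1+|x|$, $|B|$ for Lebesgue measure and $\#J$ for cardinality. The tensor of derivatives of order $j$ is $\nabla^j$, so that $\Lap$ is the Laplacian. A configuration $\varphi$ is a locally finite subset of $\R^d$. Its restriction to $B$ is $\varphi_B$, and $N_B=\#\varphi_B$. The law of the unit Poisson process in $B$ is $\pi_B$.

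Fix $\ell\ge1$ and cut $\R^d$ into cells $\Delta_i=\ell\,(i+(0,1)^d)$, $i\in\Z^d$, with counts $N_i=N_{\Delta_i}$. For an integer $L\ge1$, let
\[
\Lambda=(-\ell L,\ell L)^d,\qquad \Lambda^+=\Lambda+B(0,1/2),\qquad W=2\Lambda .
\]
The process is observed in $W$. We denote by $I$ the set of indices of the cells contained in $\Lambda$, and by $n=\#I$ their number. Thus $n$ is proportional to $|W|$. For an even function $f$ on $\R^d\setminus\{0\}$, we put
\[
H^f(\varphi)=\sum_{\{x,y\}\subset\varphi_W}f(x-y).
\]

\subsection{Gibbs point processes}

Let $(g_\theta)_{\theta\in\Theta}$ be a family of even potentials, where $\Theta\subset\R^p$ is compact and convex. We write $H_\theta=H^{g_\theta}$, and a dot denotes differentiation in $\theta$.

\begin{description}
\item[{[Mod-P]}] The function $g_\theta(x)$ is $C^\infty$ in $(\theta,x)$, for $\theta$ near $\Theta$ and $x\ne0$. There are an integer $k\ge1$ and a real $b>d$ with the following property. For each $j\ge0$ and each multi-index $\mu$, there are $C,M$ such that $f=\partial_\theta^\mu g_\theta$ satisfies, for all $\theta\in\Theta$,
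\begin{equation}\label{pot}
|\nabla^jf(x)|\le C(|x|^{-M}+|x|^M)\ \ (x\ne0),\qquad |\nabla^jf(x)|\le C|x|^{-b}\ \ (|x|\ge1,\ j>k).
\end{equation}
\item[{[Mod-I]}] If $f=g_\theta-g_{\theta'}$ with $\theta\ne\theta'$, or $f=u\cdot\dot g_\theta$ with $u\in\R^p\setminus\{0\}$, then $\nabla^{2k+2}f\ne0$ almost everywhere.
\end{description}
Only the derivatives of order larger than $k$ have to decay, and $k$ may be as large as needed.

Defining a Gibbs measure in infinite volume is delicate for non-integrable potentials. We only need the form of the conditional law in the window.

\begin{description}
\item[{[Mod-G]}] The data are the restriction to $W$ of a point process $\Phi$ with the following property. There are a $\sigma$-field $\cG$, for which $N_W$ is measurable, and a $\cG$-measurable function $U:W\to\R\cup\{+\infty\}$, of class $C^{k+1}$ near the closure of $\Lambda^+$. Given $\cG$, the points of $\Phi_W$, listed in random order, have a density on $W^{N_W}$ proportional to
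\[
\exp\Big(-H_{\ts}(\varphi)-\sum_{x\in\varphi_W}U(x)\Big).
\]
\end{description}
The field $U$ collects the effects of the unobserved points, of a neutralizing background or confinement, and of the chemical potential. It is unknown, and we do not estimate it.

\subsection{Examples: Coulomb, Riesz, logarithmic and Lennard-Jones models}\label{sec-ex}

We use two families. The first is \eqref{riesz}, with $\theta=(\beta,s)$, $\beta>0$, $s>-1$. The second is
\[
g^{LJ}_\theta(x)=4\varepsilon\big((\sigma/|x|)^{\gamma_1}-(\sigma/|x|)^{\gamma_2}\big),\qquad \varepsilon,\sigma>0,\quad\gamma_1>\gamma_2>d ,
\]
with $\theta=(\varepsilon,\sigma,\gamma_1,\gamma_2)$. In both, $\Theta$ is any compact convex set of such parameters, and any coordinate may be treated as known.

Assumption [Mod-P] holds with $k=2d$ and $b=d+1$, and we keep these values in all the examples. The functions $f$ in [Mod-I] are radial, analytic and non-constant, and their radial derivative tends to $0$ at infinity. They are therefore not polynomial along a ray, and [Mod-I] follows by analyticity.

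We consider four models, with $\ts$ in the interior of $\Theta$.
\begin{description}
\item[(M1) Coulomb gas.] Here $d\ge2$ and $s^\star=d-2$. There are $N$ points in $\R^d$, with density proportional to $\exp(-\sum_{a<a'}g^R_{\ts}(x_a-x_{a'})-\beta^\star\sum_a|x_a|^2/2)$. For $d=\beta^\star=2$ this is the Ginibre ensemble.
\item[(M2) Riesz gas.] Here $0<s^\star<d$. Let $\mathcal D$ be a fixed integer multiple of $W$, let $\ell$ be an integer, and let $N=|\mathcal D|$. There are $N$ points in $\mathcal D$, with density proportional to $\exp(-\beta^\star\mathcal H/s^\star)$, where
\[
\mathcal H=\frac12\iint_{x\ne y}|x-y|^{-s^\star}\nu(dx)\nu(dy),\qquad\nu=\sum_a\delta_{x_a}-\mathbf 1_{\mathcal D}\,dx .
\]
\item[(M3) Logarithmic gas.] Here $d=1$, $s^\star=0$, and $\Phi$ is the $\mathrm{Sine}_{\beta^\star}$ process of \citet{VV09}, scaled to have intensity one.
\item[(M4) Lennard-Jones model.] Here $\Phi$ is any tempered Gibbs process on $\R^d$ for $g^{LJ}_{\ts}$, with any activity, in the sense of \citet{Rue70}.
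\end{description}
In each case [Mod-G] holds with $\cG=\sigma(\Phi_{W^c},N_W)$. For (M1), (M2) and (M4) this follows from the definition. For (M3) it is the main theorem of \citet{DHLM21}, which gives
\[
U(x)=-\beta^\star\lim_{R\to\infty}\sum_{y\in\Phi_{W^c},\,|y|\le R}\log|1-x/y| .
\]

\section{Asymptotic results of the projected score matching estimator}\label{sec-res}

\subsection{Projected score matching method}

Let $i\in I$, and let $x_1,\dots,x_{N_i}$ be the points in $\Delta_i$. The operators $\nabla_i$ and $\dv_i$ act on their $dN_i$ coordinates. All counts are held fixed when we differentiate.

Let $q$ be the number of monomials of degree less than $k$. Let $V_i$ be the $N_i\times q$ matrix of their values at the points $x_a$, with the origin placed at the centre of the cell. Define
\[
R_i=\det(V_i^TV_i)\,\mathrm{Id}-V_i\operatorname{adj}(V_i^TV_i)\,V_i^T .
\]
This matrix is polynomial in the points. It equals $\det(V_i^TV_i)$ times the orthogonal projection on $\ker V_i^T$. We let it act separately on each of the $d$ coordinate directions. Then $R_i\nabla_i\sum_aP(x_a)=0$ for every polynomial $P$ of degree at most $k$.

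Cells that are crowded or nearly singular are given a small weight. With $j$ running over the cells of $W$ and $F$ over the faces of $\Delta_i$, put
\[
\bar N_i=\sum_jN_j\la i-j\ra^{-b},\qquad
\rho_i=1+\bar N_i+\sum_{a<a'}|x_a-x_{a'}|^{-2}+\sum_{a,F}\dist(x_a,F)^{-1},\qquad w_i=e^{-\tau\rho_i},
\]
where $\tau>0$ is arbitrary. Finally, let $(\lambda_i)$ be i.i.d.\ non-constant random variables with values in $[1,2]$, drawn independently of everything else. Set $Q_i=\lambda_iw_iR_i$. The contrast is
\[
K_n(\theta)=\frac1n\sum_{i\in I}\Big\{\tfrac12\nabla_iH_\theta\cdot Q_i\nabla_iH_\theta-\dv_i\big(Q_i\nabla_iH_\theta\big)\Big\},
\]
and $\thn$ is any measurable minimizer of $K_n$ on $\Theta$. The contrast is a finite sum over the observed points and involves no normalizing constant. It is quadratic in $\theta$ when $g_\theta$ is linear in $\theta$.

We also need the following matrices, where $\partial_j=\partial/\partial\theta_j$ and $S_n=\dot K_n$:
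\[
A_n(\theta)_{jl}=\frac1n\sum_{i\in I}\nabla_i\partial_jH_\theta\cdot Q_i\nabla_i\partial_lH_\theta,\qquad
\Gamma_n(\theta)_{jl}=\sum_{i\in I}\nabla_iS_n(\theta)_j\cdot Q_i\nabla_i\partial_lH_\theta,
\]
and $\Sigma_n=(\Gamma_n+\Gamma_n^T)/2$. They too are computed from the data.

\subsection{Consistency of the estimator}

Let $m=2q+2$ and $\kappa\ge1$. Assumption [C] consists of $\dist(\ts,\Theta^c)\ge1/\kappa$ and the three conditions below.
\begin{description}
\item[{[C1]}] $\E\,\cE\le\kappa$, where $\cE=\sum_{i\in I}\sup_{\Delta_i}|\nabla^{k+1}U|$.
\item[{[C2]}] With probability at least $1-\kappa n^{-1/2}$, we have $N_W\le\kappa n$ and $\#\{i\in I:N_i\ge m\}\ge n/\kappa$.
\item[{[C3]}] One of the following holds.
\begin{itemize}
\item[(a)] $g_{\ts}(x)\ge-\kappa$ for $0<|x|\le2$, and $\Lap g_{\ts}(x)\le\kappa|x|^{-b}$ for $|x|\ge1$. Moreover $\sup_{\Lambda^+}\Lap U\le\kappa$ with probability at least $1-\kappa n^{-1/2}$.
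\item[(b)] The law of $\Phi_W$ has a density at most $e^{\kappa n}$ with respect to $\pi_W$.
\end{itemize}
\end{description}
No bound is imposed on $U$ itself or on the force $\nabla U$. We write [Mod] for the three assumptions of Section~\ref{sec-back}.

\begin{theorem}\label{thm-cons}
Assume \textup{[Mod]} and \textup{[C]}. There is a constant $C$ such that, for all $t>0$,
\[
\Pp\big(\sqrt n\,|\thn-\ts|>t\big)\le C\,(t^{-2}+n^{-1/2}).
\]
It depends only on $\kappa$, the family $(g_\theta)$ and the tuning constants $k,b,\ell,\tau$ and the law of $\lambda_0$.
\end{theorem}

\subsection{Asymptotic normality of the estimator}

Define
\[
F_n=\sqrt n\;\Sigma_n(\thn)^{-1/2}A_n(\thn)\,(\thn-\ts),
\]
with $F_n=0$ if $\Sigma_n(\thn)$ is not positive definite. No further assumption is needed.

\begin{theorem}\label{thm-norm}
Assume \textup{[Mod]} and \textup{[C]}. There is a constant $C$, depending on the same quantities as in Theorem~\ref{thm-cons}, such that
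\[
\sup_{B\subset\R^p\ \mathrm{Borel}}\big|\Pp(F_n\in B)-\mathcal N(0,\mathrm{Id})(B)\big|\le Cn^{-1/2}.
\]
Outside an event of probability $Cn^{-1/2}$, the eigenvalues of $A_n(\thn)$ and $\Sigma_n(\thn)$ lie in $[1/C,C]$.
\end{theorem}

The bound is uniform over all processes and parameters that satisfy the assumptions with the same $\kappa$. The matrices $A_n$ and $\Sigma_n$ need not converge, so mixtures of phases are allowed. The randomness of the $\lambda_i$ serves only to keep $\Sigma_n$ away from zero, and it replaces the non-degeneracy assumption [N4] of \citet{CD10}. Their variance may be arbitrarily small.

The constant $C$ is not explicit, and we do not claim that $\thn$ has the smallest possible variance. Potentials with jumps, such as the Strauss potential, are not covered.

\section{Applications to the Coulomb, Riesz, logarithmic and Lennard-Jones models}\label{sec-app}

\begin{proposition}\label{prop}
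Consider one of the models \textup{(M1)--(M4)}, with any value of $\ts$ allowed there. Let $\ell$ be a large enough fixed integer. Then the conclusions of Theorems~\ref{thm-cons} and~\ref{thm-norm} hold, with $C$ independent of $L$ and $N$, in the following cases:
\begin{itemize}
\item[(i)] for the Coulomb gas, whenever $\ell L\le c_0N^{1/d}$, where $c_0>0$ is a constant;
\item[(ii)] for every weak limit of the Coulomb gas along a sequence $N\to\infty$, including the infinite Ginibre process;
\item[(iii)] for the Riesz gas, the $\mathrm{Sine}_\beta$ process and the Lennard-Jones model.
\end{itemize}
\end{proposition}

The size of $\ell$ matters only for [C2], which concerns observed counts. Any $\ell\ge1$ will do in (M4). We may assume that $L$ is large, since the conclusions are trivial for bounded $L$. From now on, \emph{with high probability} (w.h.p.) means outside an event of probability at most $Cn^{-1/2}$.

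\subsection{Assumption [C2]}

\subsubsection{Coulomb gas}

We use the local law of \citet[Theorem~1(3)]{AS21}. It gives a density $\mu$ and constants $c,C,R_0$, independent of $N$, such that $c\le\mu\le C$ on $B(0,cN^{1/d})$ and the following holds. If $\psi$ is $1$-Lipschitz and supported in a cube of side $R\ge R_0$ contained in this ball, then
\begin{equation}\label{AS}
\log\E\exp\Big(\frac1{CR^d}\Big(\sum_{x\in\Phi}\psi(x)-\int\psi\mu\Big)^2\Big)\le CR^d .
\end{equation}
Choose $c_0$ so that $4W$ lies in the ball. Taking for $\psi$ the distance to the complement of a cube shows that $N_W\le\kappa n$ w.h.p. It also shows that
\begin{equation}\label{count}
\E N_{[-R,R]^d}\le CR^d\qquad(R\ge\ell L),
\end{equation}
a bound which is trivial once $R$ is of order $N^{1/d}$ or larger.

Now let $J\subset I$ with $\#J\ge n/2$, and take $\psi=\sum_{i\in J}\dist(\cdot,\Delta_i^c)$. Suppose that $N_i<m$ for all $i\in J$. For large $\ell$ we then have
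\[
\int\psi\mu-\sum_{x\in\Phi}\psi(x)\ge\#J\,(c'\ell^{d+1}-m\ell)\ge c''\ell\,|\Lambda| ,
\]
with $c',c''$ independent of $\ell$. By \eqref{AS}, this has probability at most $e^{-n}$ if $\ell$ is large. A union bound over the at most $2^n$ sets $J$ gives [C2].

\subsubsection{Riesz gas}

Write $s=s^\star$. If the points are independent and uniform in $\mathcal D$, the mean of $\mathcal H$ is negative. By Jensen's inequality, the partition function $Z$ relative to this law is at least $1$. Hence $\mathcal H\le sN/\beta^\star$ with probability at least $1-e^{-N}$.

By scaling, $|x|^{-s}=2c\int_0^\infty|B(0,r)\cap B(x,r)|\,r^{-d-s-1}dr$ for some $c>0$, as in \citet{FL86}. Insert this in $\mathcal H$. For $r<1$, keep only the terms between points and background; they contribute at least $-CN\int_0^1r^{d-s-1}dr$. For $r\ge1$, add and subtract the diagonal, which contributes $CN\int_1^\infty r^{-s-1}dr$. We obtain
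\begin{equation}\label{stab}
\mathcal H\ge c\int_1^\infty\!\!\int_{\R^d}\nu(B(z,r))^2\,dz\;r^{-d-s-1}dr-CN .
\end{equation}
Let $\ell$ be large and $N_i<m$. For $\ell/8\le r\le\ell/4$ and $z$ in the central cube of side $\ell/2$ of $\Delta_i$, we have $|\nu(B(z,r))|\ge c\ell^d$. Such a cell contributes at least $c\ell^{2d-s}$ to \eqref{stab}. So w.h.p.\ there are at most $CN\ell^{s-2d}\le C'n\ell^{s-d}$ such cells, with $C'$ independent of $\ell$. This is less than $n/2$ for large $\ell$. The bound on $N_W$ is trivial.

\subsubsection{Logarithmic gas}

Write $\beta=\beta^\star$. Consider the circular $\beta$-ensemble of $N$ points on a circle of length $N$. As $N\to\infty$ it converges to $\mathrm{Sine}_\beta$, which is a simple process \citep{KS09,Nak14}. The number of points in an arc of length $R$ has variance at most $C\log(2+R)$, uniformly in $N$ \citep{NV21}. The event in [C2] depends on finitely many counts, so it suffices to prove [C2] for this ensemble when $N$ is large.

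The bound on $N_W$ follows from Chebyshev's inequality. Measure the points $0<x_1<\dots<x_N<N$ from the left end of $\Lambda$. Let $M=\lfloor|\Lambda|/2\rfloor$, $t_a=x_{a+1}-x_a$ and $G_\epsilon=\#\{a\le M:t_a<\epsilon\}$. W.h.p.\ the points $x_1,\dots,x_{M+1}$ lie in $\Lambda$. The mean number of points per unit length that have a neighbour within $\epsilon$ tends to $0$ when $N\to\infty$ and then $\epsilon\to0$, by simplicity of the limit and uniform integrability. So for some $\epsilon>0$ independent of $L$, the set $B_1=\{G_\epsilon\le M/8\}$ has probability at least $1/2$.

Let $B_2=\{G_{\epsilon/4}\ge M/4\}$. The density $\mathsf p$ of the ordered points is proportional to $\prod_{a<a'}\sin^\beta(\pi(x_{a'}-x_a)/N)$. Since $\log(\sin(\pi t/N)/t)$ is concave on $(0,N)$, the function $\mathsf p/\prod_{a\le M}t_a^\beta$ is log-concave. If $x\in B_1$ and $y\in B_2$, at least $M/8$ of their first $M$ gaps differ by a factor $4$ or more. For each of these, the arithmetic mean of the two gaps is at least $5/4$ times their geometric mean. Therefore
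\[
\mathsf p\Big(\frac{x+y}2\Big)\ge(5/4)^{\beta M/8}\sqrt{\mathsf p(x)\mathsf p(y)} .
\]
As in \citet{Mau91}, the Pr\'ekopa--Leindler inequality gives $\Pp(B_2)\le2(4/5)^{\beta M/4}$.

Outside $B_2$, at least $3M/4$ of the points $x_1,\dots,x_M$ are followed by a gap of length at least $\epsilon/4$. If $\ell\ge9m$, the cells with $N_i<m$ contain at most $mn\le M/4$ of them. Any cell contains at most $1+4\ell/\epsilon$ of them. This proves [C2].

\subsubsection{Lennard-Jones model}

By \citet[Section~5]{Rue70}, the correlation function of order $r$ is bounded by $\xi^r$ for some $\xi$. Hence \eqref{count} holds and $\E2^{N_W}\le e^{\xi|W|}$, so that $N_W\le\kappa_0n$ w.h.p.\ for some $\kappa_0$.

Let $\Omega_j$ be the event that exactly $j$ cells of $I$ contain at least $m$ points and that $N_W\le\kappa_0n+mj$. Let $j\le n/4$. On $\Omega_j$, at least $n/2$ cells have $N_i<m$ and at most $C$ points within distance $\sigma^\star$. The potential is negative beyond $\sigma^\star$. So in each of these cells, $m$ points can be inserted at an energy cost at most $C$, for half of the possible positions.

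Apply the Georgii--Nguyen--Zessin formula of order $m$ \citep{NZ79} to the insertion of $m$ points in a cell with $N_i<m$ of a configuration in $\Omega_j$. The result lies in $\Omega_{j+1}$ and is obtained in at most $(2m)^m(j+1)$ ways. Thus
\[
cn\,\Pp(\Omega_j)\le(2m)^m(j+1)\,\Pp(\Omega_{j+1}).
\]
For a small $\epsilon>0$ and $j\le2\epsilon n$, this gives $\Pp(\Omega_j)\le\Pp(\Omega_{j+1})/2$. Hence $\sum_{j\le\epsilon n}\Pp(\Omega_j)$ is exponentially small, and [C2] follows.

\subsection{Assumption [C1]}

The bound \eqref{count} holds in all four models. Put $s=s^\star$, or $s=\gamma_2^\star$ in (M4), so that $s\ge0$. The points outside $W$ contribute at most $C\sum_{y\in\Phi_{W^c}}|y|^{-s-k-1}$ to $\sup_\Lambda|\nabla^{k+1}U|$. By \eqref{count}, this has mean $O(L^{d-s-k-1})$. By scaling, the background in (M2) contributes the same order. The quadratic confinement in (M1) contributes nothing. Since $k=2d$, we get $\E\,\cE=O(L^{2d-s-k-1})=O(1)$.

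\subsection{Assumption [C3]}

In (M1), (M3) and (M4) the potential is bounded below near $0$, and we check (a).
\begin{itemize}
\item In (M1) the potential is harmonic away from $0$, and $\Lap U=\beta^\star d$ in $W$.
\item In (M3) we have $g_{\ts}''(x)=\beta^\star x^{-2}$ and $b=2$. Also $\E\sup_{\Lambda^+}U''=O(1/n)$, and Markov's inequality applies.
\item In (M4) the Laplacian of the potential is negative at large distances. Hence $\Lap U\le0$ on $\Lambda^+$ for large $L$.
\end{itemize}
In (M2), the bounds \eqref{stab} and $Z\ge1$ show that $\Phi$ has a density at most $e^{CN}$ with respect to $\pi_{\mathcal D}$. This gives (b). Parts (i) and (iii) of Proposition~\ref{prop} are proved.

\subsection{Infinite-volume Coulomb gases}

Fix $L$. By \eqref{count}, $\Pp(N_{2W}>K)\le C_L/K$ for all large $N$. Apply Lemma~\ref{lem-dens} below with $2L$ in place of $L$ and with $J$ the set of all cells of $W$. It shows that, on the event $\{N_{2W}\le K\}$, the law of $\Phi_W$ has a density with respect to $\pi_W$ that is bounded uniformly in $N$.

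The densities of $\Phi_W$ are therefore uniformly integrable. By the Dunford--Pettis theorem, weak convergence of the processes implies convergence of $\E G(\Phi_W)$ for every bounded measurable $G$. The inequalities of part (i) then pass to the limit, which proves (ii). \qed

\subsection{Optimality of the rate}

The rate $n^{-1/2}$ cannot be improved uniformly on any interval of values of $\beta$, even if $s$ is known and the whole gas is observed. In (M2), $\log Z$ is convex in $\beta$ and lies between $0$ and $C\beta N$. So its derivative varies by at most $CN$ on a compact interval. On a grid of mesh $h$, some pair of consecutive values then has symmetrized Kullback--Leibler divergence at most $Ch^2N$. For $h=cN^{-1/2}$ with $c$ small, the two laws are within $1/2$ in total variation. Any estimator makes an error of at least $h/2$, with probability at least $1/4$, under one of them.

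\section{Annex: proofs of Theorems \ref{thm-cons} and \ref{thm-norm}}\label{sec-proofs}

Constants depend only on the quantities listed in Theorem~\ref{thm-cons} and on thresholds fixed along the way. They never depend on $L$ or on the configuration.

We condition on $\cG$, on the $\lambda_i$, on the points of $W\setminus\Lambda$ and on the counts $N_i$. We number the points of each cell in random order. The conditional law $\Pp'$, with expectation $\E'$, has a density proportional to $\exp(-H_{\ts}-\sum U)$ on the open set of distinct points in $\prod_{i\in I}\Delta_i^{N_i}$. All derivatives below are taken in these variables, whose scalar coordinates are indexed by $\alpha$.

\subsection{Preliminary results}

We use three classes of functions.
\begin{itemize}
\item A family $(u_i)_{i\in I}$ is \emph{moderate} if, for each $r$, there are $C,M$ such that every partial derivative $\partial$ of order at most $r$ satisfies
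\[
|\partial u_i|\le C\rho_i^M\prod_y\la i-j(y)\ra^{-b}.
\]
The product runs over the distinct points $y$ involved in $\partial$, and $\Delta_{j(y)}$ is the cell containing $y$.
\item A family is \emph{damped} if it is $(w_i)$ times a moderate family.
\item A function $G$ is \emph{tame} if, for each $r\ge0$, we have $\sum_{\alpha_1,\dots,\alpha_r}|\partial_{\alpha_1}\cdots\partial_{\alpha_r}G|\le C_r$.
\end{itemize}
Moderate families are stable under products, under derivatives in the points of $\Delta_i$, and under sums over these points, because $N_i\le\rho_i$. The family $\rho_i$ and the entries of $R_i$ are moderate. Hence a derivative in the points of $\Delta_i$ of a damped family is damped. A damped family satisfies $|u_i|\le Cw_i^{1/2}$. Since $\sum_y\la i-j(y)\ra^{-b}\le\rho_i$, each $u_i$ is tame, uniformly in $i$, and so is the average $n^{-1}\sum_iu_i$.

A vector field $v=(v_i)_{i\in I}$, with $v_i\in\R^{dN_i}$, is \emph{admissible} if its components are uniformly damped and
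\[
v_i\cdot\nabla_i\sum_{x\in\varphi_{\Delta_i}}P(x)=0\qquad\text{for every polynomial $P$ of degree at most $k$.}
\]
For such a field we put
\[
D_v=\sum_{i\in I}v_i\cdot\nabla_i,\qquad\delta_iv=v_i\cdot\nabla_iH_{\ts}-\dv_iv_i,\qquad\delta v=\frac1n\sum_{i\in I}\delta_iv .
\]
By the Leibniz rule, $D_v$ maps tame functions to tame functions. If $(u_i)$ is moderate, then $uv=(u_iv_i)$ is admissible, and
\begin{equation}\label{leib}
v_i\cdot\nabla_iu_i=u_i\,\delta_iv-\delta_i(uv).
\end{equation}

The next lemma is where the long range of the potential is removed.

\begin{lemma}\label{lem-red}
Let $f$ be even and satisfy \eqref{pot} for every $j$. There is a moderate family $(h_i^f)$ such that, as a function of the points $x_a$ of $\Delta_i$, the difference $H^f-h^f_i$ is a constant plus $\sum_aP(x_a)$, where $P$ is a polynomial of degree at most $k$. The constants are controlled by those in \eqref{pot}.
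\end{lemma}

\begin{proof}
Let $y\in\varphi_W$ lie in a cell $\Delta_j$ with $j\ne i$. If $\Delta_j$ touches $\Delta_i$, put $f_i(x,y)=f(x-y)$. Otherwise, let $f_i(\cdot,y)$ be $f(\cdot-y)$ minus its Taylor polynomial of degree $k$ at the centre of $\Delta_i$. Define
\[
h_i^f=\sum_{a<a'}f(x_a-x_{a'})+\sum_a\sum_{y\in\varphi_W\setminus\Delta_i}f_i(x_a,y).
\]
The difference $H^f-h_i^f$ has the stated form. For cells that do not touch, the integral form of the Taylor remainder bounds every derivative of $f_i$ in $(x,y)$ by $C\la i-j\ra^{-b}$. In all the other terms, the argument of $f$ has norm between $1/\rho_i$ and $C$. Each term involves at most one point outside $\Delta_i$. Summing these bounds shows that $(h_i^f)$ is moderate.
\end{proof}

It follows that $v^f=(Q_i\nabla_iH^f)=(Q_i\nabla_ih_i^f)$ is admissible. For every admissible $v$, the family $(\delta_iv)$ is damped, so $\delta v$ is tame. The quantity
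\[
a(f)=\frac1n\sum_{i\in I}\nabla_iH^f\cdot Q_i\nabla_iH^f
\]
is tame as well. In the same way, $S_n$, $A_n$, $\Gamma_n$ and their derivatives in $\theta$ are tame, uniformly in $\theta$.

We now integrate by parts. For admissible $v$, let $E_v=D_v\sum_{x\in\varphi_\Lambda}U(x)$. Subtracting a Taylor polynomial of $U$ in each cell shows that $|E_v|\le C\cE$. If $G$ is bounded and locally Lipschitz, with bounded gradient, then
\begin{equation}\label{ibp}
\E'[D_vG]=\E'\big[G\,(n\,\delta v+E_v)\big].
\end{equation}
To see this, multiply $v_i$ by $\chi(\epsilon\rho_i)$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. The resulting field has compact support in the variables of $\Delta_i$, so we may integrate by parts in them. The extra term $\epsilon\chi'(\epsilon\rho_i)\,v_i\cdot\nabla_i\rho_i$ is $O(\epsilon)$. Let $\epsilon\to0$ and sum over $i$.

\begin{lemma}\label{lem-ibp}
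Let $v,v'$ be admissible and let $\epsilon>0$. On the event $\{\cE\le\sqrt n\}$:
\begin{itemize}
\item[(i)] $\E'(\delta v)^2\le C/n$;
\item[(ii)] $\E'(D_v\delta v'-D_{v'}\delta v)^2\le C(1+\cE)^2/n$;
\item[(iii)] $\Pp'(D_v\delta v\le-\epsilon)\le C_\epsilon(1+\cE)^2/n$.
\end{itemize}
In particular, w.h.p.\ $|\delta v|\le\epsilon$ and $D_v\delta v>-\epsilon$.
\end{lemma}

\begin{proof}
(i) Taking $G=\delta v$ in \eqref{ibp} gives $n\E'(\delta v)^2\le C+C\cE\,(\E'(\delta v)^2)^{1/2}$, which implies (i).

(ii) Let $G=D_v\delta v'-D_{v'}\delta v$, a tame function. Apply \eqref{ibp} to $G\,\delta v'$ with the field $v$, and to $G\,\delta v$ with the field $v'$. After subtraction, the terms of order $n$ cancel:
\[
\E'G^2=\E'\big[G\,(E_v\delta v'-E_{v'}\delta v)\big]-\E'\big[\delta v'\,D_vG-\delta v\,D_{v'}G\big].
\]
By (i), the first term is at most $C\cE n^{-1/2}(\E'G^2)^{1/2}$. By \eqref{ibp} applied to the tame functions $D_vG$ and $D_{v'}G$, the second is $O((1+\cE)/n)$. This implies (ii).

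(iii) Let $\zeta\in[0,1]$ be a smooth function of $D_v\delta v$, equal to $1$ below $-\epsilon$ and to $0$ above $-\epsilon/2$. Apply \eqref{ibp} to $\zeta^2\delta v$ and complete the square:
\[
\E'[\zeta^2D_v\delta v]=\E'\big[n(\zeta\,\delta v)^2+\zeta\,\delta v\,(\zeta E_v-2D_v\zeta)\big]\ge-\frac{\E'(\zeta E_v-2D_v\zeta)^2}{4n}\ge-\frac{C_\epsilon(1+\cE)^2}n .
\]
The left side is at most $-\frac\epsilon2\Pp'(D_v\delta v\le-\epsilon)$, which gives (iii).

For the last assertion, [C1] shows that $\cE\le\sqrt n$ w.h.p. On this event $(1+\cE)^2/n\le2(1+\cE)/\sqrt n$, and the right side has mean $O(n^{-1/2})$.
\end{proof}

The last preliminary result prevents the points from concentrating near a set of measure zero. Let $\xi_i\in\Delta_i^{N_i}$ be the numbered points of $\Delta_i$. For $K\ge\kappa$, let $\Omega_K$ be the event that $N_W\le Kn$ and, in case [C3](a), that $\sup_{\Lambda^+}\Lap U\le\kappa$.

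\begin{lemma}\label{lem-dens}
Assume \textup{[Mod]} and \textup{[C3]}. For all $J\subset I$, all integers $0\le r_i\le K$ and all Borel sets $B\subset\prod_{i\in J}\Delta_i^{r_i}$,
\[
\Pp\big(\Omega_K,\ \bar N_i\le K\text{ for all }i\in J,\ (\xi_i)_{i\in J}\in B\big)\le e^{C_Kn}|B| .
\]
\end{lemma}

\begin{proof}
Case (b) is immediate. In case (a), condition on $\cG$ only, and assume that $\Omega_K$ holds. Let $\mathsf p$ be the density on $W^{N_W}$ given by [Mod-G]. Inside each cell, order the points by increasing label.

Fix $x\in W^{N_W}$ in the event. Let $\mathcal L_i$ be the set of labels of the points in $\Delta_i$, and let $\mathcal L=\bigcup_{i\in J}\mathcal L_i$. We move the points with labels in $\mathcal L$ one after the other, each once and by at most $1/2$.

When the point $z$ is to be moved, there are at most $K'$ other points within distance $3$ of it, where $K'$ depends only on $K$ and the fixed constants. Cut $B(z,1/2)$ into $K'+1$ concentric shells of equal width. Take the first shell that contains no other point, and move $z$ to a uniform position in the middle third of that shell. The jump is isotropic, it has a density at most $C_K$, and it ends at distance at least $c_K>0$ from all other points.

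We bound the change in the energy $H_{\ts}+\sum U$ during this jump. A point at distance less than $2$ from $z$ contributes at most $C_K$, because $g_{\ts}$ is bounded below on $\{0<|x|\le2\}$ and bounded above on $\{c_K\le|x|\le3\}$. For the other terms, recall that the mean of a $C^2$ function over a sphere of radius at most $1/2$ exceeds its value at the centre by at most the supremum, over the ball, of the positive part of its Laplacian. So a point $y$ at distance at least $2$ contributes at most $C|z-y|^{-b}$ on average. These contributions sum to at most $CK$. The field $U$ contributes at most $\kappa$ on average.

At most $Kn$ points are moved. The final configuration $x'$ therefore satisfies $\E\log\mathsf p(x')\ge\log\mathsf p(x)-C_Kn$, where the mean is over the jumps. Jensen's inequality and the bound on the density of the jumps give
\[
\mathsf p(x)\le e^{C_Kn}\int\mathsf p(x')\prod_{i\in J}\prod_{a\in\mathcal L_i}\mathbf 1\{\dist(x'_a,\Delta_i)\le1/2\}\,dx'_{\mathcal L},
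\]
where $x'_a=x_a$ for $a\notin\mathcal L$. For fixed sets $(\mathcal L_i)$, integrate over $x$ in the event. The right side does not depend on $x_{\mathcal L}$, so integrating over $x_{\mathcal L}$ produces at most the factor $|B|$. Then sum over $(\mathcal L_i)$. For a given $x'$, at most $(3^d+1)^{N_W}\le e^{C_Kn}$ choices make the product of indicators nonzero. Since $\mathsf p$ integrates to one, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-cons}}

Let $\cF$ be the set of potentials
\[
f_{\theta,r,u}=\int_0^1u\cdot\dot g_{\theta+tru}\,dt,\qquad|u|=1,\quad r\ge0,\quad\theta,\ \theta+ru\in\Theta .
\]
The index set is compact. By [Mod-I], each $f\in\cF$ satisfies $\nabla^{2k+2}f\ne0$ almost everywhere. Expanding the square in the contrast gives
\begin{equation}\label{contrast}
K_n(\ts+ru)-K_n(\ts)=\tfrac12r^2a(f)+r\,\delta v^f,\qquad f=f_{\ts,r,u}.
\end{equation}
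Let $a^0(f)\le a(f)$ be the value of $a(f)$ when all the $\lambda_i$ are replaced by $1$. By [Mod-P] and Lemma~\ref{lem-red}, both $a^0(f)$ and $\delta v^f$ are $C$-Lipschitz in the index of $f$.

\medskip\noindent\textit{Step 1. A statistic that depends on one cell only.}
Fix $f\in\cF$. In a cell with $N_i\ge m$, call the first $q+1$ points $x_0,\dots,x_q$ and the next $q+1$ points $y_0,\dots,y_q$. Consider the $(q+1)\times q$ matrix of monomials evaluated at the $x_a$. Let $c_a(x)$ be $(-1)^a$ times the minor obtained by deleting row $a$. Then $\sum_ac_a(x)P(x_a)=0$ whenever $\deg P<k$. For two directions $\iota,\iota'\in\{1,\dots,d\}$, define
\[
X=\sum_ac_a(x)\frac\partial{\partial x_a^\iota},\qquad Y=\sum_ac_a(y)\frac\partial{\partial y_a^{\iota'}},
\]
\[
\omega_i^{\iota\iota'}=XYH^f=-\sum_{a,a'}c_a(x)c_{a'}(y)\,\partial_\iota\partial_{\iota'}f(x_a-y_{a'}).
\]
If $N_i<m$, set $X=Y=0$ and $\omega_i^{\iota\iota'}=0$. The mixed derivative has removed all points outside the cell.

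The vector $\omega_i=(\omega_i^{\iota\iota'})$ is nonzero for Lebesgue almost every position of the $m$ points. Indeed, all derivatives of a smooth function vanish almost everywhere on its zero set. Differentiate $\omega_i^{\iota\iota'}$ $k$ times in $x_0$ and $k$ times in $y_0$. The coefficient $c_0(x)$ does not depend on $x_0$, and the other $c_a(x)$ have degree less than $k$ in $x_0$. So only the term $a=a'=0$ survives. It follows that $c_0(x)c_0(y)\nabla^{2k+2}f(x_0-y_0)=0$ almost everywhere on $\{\omega_i=0\}$. Since $c_0$ is a nonzero polynomial, this set is null.

We have $\sum_{i\in I}\bar N_i\le CN_W$. By [C2], we can therefore fix $K\ge\kappa$ such that w.h.p.\ at least $n/(2\kappa)$ cells satisfy $N_i\ge m$ and $\bar N_i\le K$. Call such a cell \emph{bad} if $|\omega_i|<\epsilon$ or $\rho_i-\bar N_i>1/\epsilon$. For each count between $m$ and $K$, the bad positions have Lebesgue measure at most some $o_\epsilon$, which tends to $0$ with $\epsilon$. By Lemma~\ref{lem-dens} and a union bound over the cells and their counts,
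\[
\Pp\big(\Omega_K,\ \text{at least $n/(4\kappa)$ cells are bad}\big)\le(2K)^ne^{C_Kn}\,o_\epsilon^{\,n/(4\kappa)} .
\]
This is at most $e^{-n}$ for a small enough fixed $\epsilon$. In the remaining cells, $w_i$ and $|\omega_i|$ are bounded below. So there is $c_f>0$ such that, w.h.p.,
\begin{equation}\label{generic}
\frac1n\sum_{i\in I}w_i|\omega_i|^2\ge c_f .
\end{equation}

\noindent\textit{Step 2. Lower bound on the quadratic term.}
Fix $\iota,\iota'$. The family $u_i=YH^f=Yh_i^f$ is moderate, and the field $v_i=w_i\omega_i^{\iota\iota'}X$ is admissible. By \eqref{leib},
\[
w_i(\omega_i^{\iota\iota'})^2=u_i\,\delta_iv-\delta_i(uv).
\]
The vector of coefficients of $Y$ lies in $\ker V_i^T$. By the Cauchy--Binet formula, its squared norm is at most $\det(V_i^TV_i)$. Hence $u_i^2\le\nabla_iH^f\cdot R_i\nabla_iH^f$. Since $|\delta_iv|\le Cw_i^{1/2}$, the Cauchy--Schwarz inequality gives
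\[
\frac1n\sum_{i\in I}w_i(\omega_i^{\iota\iota'})^2\le C\,a^0(f)^{1/2}+|\delta(uv)| .
\]
Sum over $\iota,\iota'$, and use \eqref{generic} and Lemma~\ref{lem-ibp}. We find that w.h.p.\ $a^0(f)\ge c'_f$ for some $c_f'>0$.

By the Lipschitz property, the bound $c'_f/2$ then holds on a fixed neighbourhood of the index of $f$. Finitely many such neighbourhoods cover the index set. So there is $c>0$ such that
\begin{equation}\label{lowa}
\inf_{f\in\cF}a^0(f)\ge c\qquad\text{w.h.p.}
\end{equation}

\noindent\textit{Step 3. Conclusion.}
Write $S,A,\Gamma,\Sigma$ for the values of $S_n,A_n,\Gamma_n,\Sigma_n$ at $\ts$. Let $v^l=v^{\partial_lg_{\ts}}$ and $D_l=D_{v^l}$. Differentiating the contrast gives
\[
S_j=\delta v^j,\qquad\dot S_n(\ts)_{jl}=A_{jl}+\delta v^{\partial_j\partial_lg_{\ts}},\qquad\Gamma_{jl}=D_l\,\delta v^j .
\]
Let $\varrho=|S|+|\dot S_n(\ts)-A|$. By Lemma~\ref{lem-ibp}(i), $\E'\varrho^2\le C/n$ on $\{\cE\le\sqrt n\}$. Put
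\[
\mu_1=\inf_{f\in\cF}a(f),\qquad\mu_2=\varrho+\sup_{f\in\cF}|\delta v^f| .
\]
Applying Lemma~\ref{lem-ibp} on a finite net of $\cF$ shows that, for each fixed $\epsilon>0$, we have $\mu_2\le\epsilon$ w.h.p.

Let $c_1>0$, and suppose that $\mu_1>c_1$ and $\mu_2<3\epsilon$. By \eqref{contrast}, every minimizer of $K_n$ lies within $6\epsilon/c_1$ of $\ts$. Also $A\ge c_1\mathrm{Id}$, because $u^TAu=a(f_{\ts,0,u})$. If $\epsilon$ is small enough in terms of $c_1$, the ball $B(\ts,7\epsilon/c_1)$ lies in the interior of $\Theta$, and on this ball
\[
\dot S_n(\theta)\ge(c_1/2)\mathrm{Id},\qquad A_n(\theta)\ge(c_1/2)\mathrm{Id}.
\]
The minimizer is then unique, and
\begin{equation}\label{root}
S_n(\thn)=0,\qquad|\thn-\ts|\le2|S|/c_1 .
\end{equation}
By \eqref{lowa}, these conditions hold w.h.p.\ for a suitable $c_1$. Chebyshev's inequality for $S$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm-norm}}

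\noindent\textit{Step 1. Lower bound on $\Sigma$.}
Fix a unit vector $u$. Let $f=u\cdot\dot g_{\ts}$ and $v_i=w_iR_i\nabla_iH^f$; this admissible field does not involve the $\lambda_i$. Put $\gamma_{ij}=v_j\cdot\nabla_j\delta_iv$. Since $(\delta_iv)$ is damped, $|\gamma_{ij}|\le C\la i-j\ra^{-b}$. Moreover
\[
u^T\Sigma u=\frac1n\sum_{i,j\in I}\lambda_i\lambda_j\gamma_{ij}.
\]
Changing one $\lambda_i$ changes this quantity by at most $C/n$. Given the configuration, its variance is therefore at most $C/n$ by the Efron--Stein inequality, and its mean is
\begin{equation}\label{mean}
(\E\lambda_0)^2\,D_v\delta v+\operatorname{Var}(\lambda_0)\,\frac1n\sum_{i\in I}\gamma_{ii}.
\end{equation}

We apply \eqref{leib} twice. First take the moderate family $h_i^f$. We have $|h_i^f|\,|\delta_iv|^{1/2}\le C$, so H\"older's inequality gives
\[
a^0(f)=\frac1n\sum_ih_i^f\,\delta_iv-\delta(h^fv)\le C\Big(\frac1n\sum_i(\delta_iv)^2\Big)^{1/4}+|\delta(h^fv)| .
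\]
By \eqref{lowa} and Lemma~\ref{lem-ibp}, $n^{-1}\sum_i(\delta_iv)^2\ge c$ w.h.p. Next take the family $\delta_iv$. It shows that $n^{-1}\sum_i\gamma_{ii}$ differs from $n^{-1}\sum_i(\delta_iv)^2$ by $\delta v'$, for an admissible field $v'$. Hence $n^{-1}\sum_i\gamma_{ii}\ge c/2$ w.h.p.

By Lemma~\ref{lem-ibp}(iii), the first term of \eqref{mean} exceeds any fixed negative number w.h.p. So $u^T\Sigma u\ge c'$ w.h.p., with $c'>0$ independent of $u$. As $\Sigma$ is bounded, a finite net of the unit sphere shows that w.h.p.\ its smallest eigenvalue is at least $c'/2$.

\medskip\noindent\textit{Step 2. Localization and expansion.}
Let $\mu_1'$ be the minimum of $\mu_1$ and the smallest eigenvalue of $\Sigma$. Fix $c_1>0$ such that $\mu_1'\ge3c_1$ w.h.p. For a small fixed $\epsilon>0$, consider the open set
\[
\mathcal O=\{\mu_1'>c_1,\ \mu_2<3\epsilon\}.
\]
Let $\eta\in[0,1]$ be a Lipschitz function of $(\mu_1',\mu_2)$ that equals $1$ when $\mu_1'\ge3c_1$ and $\mu_2\le\epsilon$, and vanishes when $\mu_1'\le2c_1$ or $\mu_2\ge2\epsilon$. Then $\eta=1$ w.h.p. Uniformly tame functions are locally $C$-Lipschitz for the maximum norm, and so are their infima and suprema. Hence $\sum_\alpha|\partial_\alpha\eta|\le C$ almost everywhere.

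On $\mathcal O$, the conclusions of Step 3 above hold, and $\Sigma_n(\thn)\ge(c_1/2)\mathrm{Id}$ if $\epsilon$ is small. This proves the assertion on the eigenvalues. By the implicit function theorem, $\thn$ is a smooth function of the points on $\mathcal O$, with
\[
\partial_\alpha\thn=-\dot S_n(\thn)^{-1}(\partial_\alpha S_n)(\thn).
\]
Differentiating again shows that $\thn$ is tame on $\mathcal O$. The same is then true of $Z=F_n/\sqrt n$ and of the matrix $T$ with entries $T_{jl}=D_lZ_j$.

By \eqref{root}, $|\thn-\ts|\le C\varrho$ on $\mathcal O$. Expanding the equation $S_n(\thn)=0$ gives $A(\thn-\ts)=-S+O(\varrho^2)$. The formula for $\partial_\alpha\thn$ shows that $D_l\thn$ is the $l$-th column of $-A^{-1}\Gamma$, up to $O(\varrho)$. Therefore
\[
Z=-\Sigma^{-1/2}S+O(\varrho^2),\qquad T=-\Sigma^{-1/2}\Gamma+O(\varrho).
\]
The symmetric part of $\Gamma$ is at least $c_1\mathrm{Id}$, so $|\Gamma^{-1}|\le1/c_1$. For small $\epsilon$, the matrix $T$ is thus invertible on $\mathcal O$, with a tame inverse, and
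\begin{equation}\label{TS}
(T^{-1})^TS=Z+O\big(\varrho^2+\varrho\,|\Gamma-\Sigma|\big).
\end{equation}

\noindent\textit{Step 3. Stein's identity.}
Let $\psi:\R^p\to\R^p$ be $C^1$, with bounded derivative and $|\psi|\le2$. On $\mathcal O$, the chain rule gives
\[
\sqrt n\,(\dv\psi)(F_n)=\sum_{j,l}(T^{-1})_{lj}\,D_l\big[\psi_j(F_n)\big].
\]
Apply \eqref{ibp} with the field $v^l$ and the function $G=\eta\,(T^{-1})_{lj}\,\psi_j(F_n)$, extended by $0$ outside $\mathcal O$. We have $\delta v^l=S_l$, $|E_{v^l}|\le C\cE$ and $|D_l(\eta T^{-1})|\le C$. Summing over $j$ and $l$, we obtain
\[
\E'\big[\eta\,(\dv\psi)(F_n)\big]=\sqrt n\,\E'\big[\eta\,\psi(F_n)\cdot(T^{-1})^TS\big]+O\Big(\frac{1+\cE}{\sqrt n}\Big).
\]
On $\{\cE\le\sqrt n\}$, parts (i) and (ii) of Lemma~\ref{lem-ibp} give $\E'[\varrho^2+\varrho|\Gamma-\Sigma|]\le C(1+\cE)/n$. With \eqref{TS}, this yields, on the same event,
\begin{equation}\label{stein}
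\Big|\E'\Big[\eta\,\big((\dv\psi)(F_n)-F_n\cdot\psi(F_n)\big)\Big]\Big|\le\frac{C(1+\cE)}{\sqrt n}.
\end{equation}
The constant does not depend on the derivative of $\psi$.

\medskip\noindent\textit{Conclusion step.}
Let $h\in C_c^\infty(\R^p)$ with $0\le h\le1$, and let $\bar h$ be its standard Gaussian mean. Let $(\mathsf P_t)$ be the Ornstein--Uhlenbeck semigroup, and put $\psi=-\int_0^\infty\nabla\mathsf P_th\,dt$. Then $\psi$ has a bounded derivative and
\[
\dv\psi(x)-x\cdot\psi(x)=h(x)-\bar h .
\]
Mehler's formula gives $|\nabla\mathsf P_th|\le e^{-t}(1-e^{-2t})^{-1/2}$, so $|\psi|\le\pi/2\le2$. Taking expectations in \eqref{stein} and using [C1], we get
\[
|\E h(F_n)-\bar h|\le\Pp(\eta\ne1)+\Pp(\cE>\sqrt n)+\frac{C(1+\kappa)}{\sqrt n}\le\frac{C'}{\sqrt n}.
\]
The supremum of the left side over such functions $h$ is the total variation distance. \qed

\begin{thebibliography}{99}\small

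\bibitem[Almeida and Gidas(1993)]{AG93} M.~P. Almeida and B.~Gidas. A variational method for estimating the parameters of MRF from complete or incomplete data. \emph{Ann. Appl. Probab.}, 3:103--136, 1993.

\bibitem[Armstrong and Serfaty(2021)]{AS21} S.~Armstrong and S.~Serfaty. Local laws and rigidity for Coulomb gases at any temperature. \emph{Ann. Probab.}, 49:46--121, 2021. arXiv:1906.09848.

\bibitem[Baddeley and Dereudre(2013)]{BD13} A.~Baddeley and D.~Dereudre. Variational estimators for the parameters of Gibbs point process models. \emph{Bernoulli}, 19:905--930, 2013.

\bibitem[Cao et~al.(2024)]{Cao24} H.~Cao, Z.~Meng, T.~Ke and F.~Zhou. Is score matching suitable for estimating point processes? arXiv:2410.04037, 2024.

\bibitem[Coeurjolly and Drouilhet(2010)]{CD10} J.-F. Coeurjolly and R.~Drouilhet. Asymptotic properties of the maximum pseudo-likelihood estimator for stationary Gibbs point processes including the Lennard-Jones model. \emph{Electron. J. Stat.}, 4:677--706, 2010.

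\bibitem[Coeurjolly and Lavancier(2017)]{CL17} J.-F. Coeurjolly and F.~Lavancier. Parametric estimation of pairwise Gibbs point processes with infinite range interaction. \emph{Bernoulli}, 23:1299--1334, 2017.

\bibitem[Coeurjolly and Renaud-Chan(2026)]{CR26} J.-F. Coeurjolly and C.~Renaud-Chan. Existence, properties, and parametric inference for possibly hyperuniform Gibbs perturbed lattices. arXiv:2603.01858, 2026.

\bibitem[Comets and Jan\v{z}ura(1998)]{CJ98} F.~Comets and M.~Jan\v{z}ura. A central limit theorem for conditionally centred random fields with an application to Markov fields. \emph{J. Appl. Probab.}, 35:608--621, 1998.

\bibitem[Dereudre(2019)]{Der19} D.~Dereudre. Introduction to the theory of Gibbs point processes. In \emph{Stochastic Geometry}, Lecture Notes in Math. 2237, Springer, 2019.

\bibitem[Dereudre and Flimmel(2024)]{DF24} D.~Dereudre and D.~Flimmel. Non-hyperuniformity of Gibbs point processes with short-range interactions. \emph{J. Appl. Probab.}, 61, 2024.

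\bibitem[Dereudre and Lavancier(2017)]{DL17} D.~Dereudre and F.~Lavancier. Consistency of likelihood estimation for Gibbs point processes. \emph{Ann. Statist.}, 45:744--770, 2017.

\bibitem[Dereudre et~al.(2021)]{DHLM21} D.~Dereudre, A.~Hardy, T.~Lebl\'e and M.~Ma\"ida. DLR equations and rigidity for the Sine-beta process. \emph{Comm. Pure Appl. Math.}, 74:172--222, 2021.

\bibitem[Fefferman and de~la Llave(1986)]{FL86} C.~Fefferman and R.~de~la Llave. Relativistic stability of matter I. \emph{Rev. Mat. Iberoam.}, 2:119--213, 1986.

\bibitem[Ghosh and Peres(2017)]{GP17} S.~Ghosh and Y.~Peres. Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. \emph{Duke Math. J.}, 166:1789--1858, 2017.

\bibitem[Hyv\"arinen(2005)]{Hyv05} A.~Hyv\"arinen. Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.}, 6:695--709, 2005.

\bibitem[Jensen and K\"unsch(1994)]{JK94} J.~L. Jensen and H.~R. K\"unsch. On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes. \emph{Ann. Inst. Statist. Math.}, 46:475--486, 1994.

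\bibitem[Jensen and M{\o}ller(1991)]{JM91} J.~L. Jensen and J.~M{\o}ller. Pseudolikelihood for exponential family models of spatial point processes. \emph{Ann. Appl. Probab.}, 1:445--461, 1991.

\bibitem[Killip and Stoiciu(2009)]{KS09} R.~Killip and M.~Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.}, 146:361--399, 2009.

\bibitem[Lewin(2022)]{Lew22} M.~Lewin. Coulomb and Riesz gases: the known and the unknown. \emph{J. Math. Phys.}, 63:061101, 2022.

\bibitem[Matheron(1973)]{Mat73} G.~Matheron. The intrinsic random functions and their applications. \emph{Adv. Appl. Probab.}, 5:439--468, 1973.

\bibitem[Maurey(1991)]{Mau91} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}, 1:188--197, 1991.

\bibitem[Najnudel and Vir\'ag(2021)]{NV21} J.~Najnudel and B.~Vir\'ag. Uniform point variance bounds in classical beta ensembles. \emph{Random Matrices Theory Appl.}, 10, 2021.

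\bibitem[Nakano(2014)]{Nak14} F.~Nakano. Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble. \emph{J. Stat. Phys.}, 156:66--93, 2014.

\bibitem[Nguyen and Zessin(1979)]{NZ79} X.~X. Nguyen and H.~Zessin. Integral and differential characterizations of the Gibbs process. \emph{Math. Nachr.}, 88:105--115, 1979.

\bibitem[Nourdin and Peccati(2012)]{NP12} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem[Ruelle(1970)]{Rue70} D.~Ruelle. Superstable interactions in classical statistical mechanics. \emph{Comm. Math. Phys.}, 18:127--159, 1970.

\bibitem[Thoma(2024)]{Tho24} E.~Thoma. Overcrowding and separation estimates for the Coulomb gas. \emph{Comm. Pure Appl. Math.}, 77, 2024.

\bibitem[Valk\'o and Vir\'ag(2009)]{VV09} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.}, 177:463--508, 2009.

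\end{thebibliography}

\end{document}
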